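\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Vfin}{\mathcal{V}^{{\rm fin}}_{\C}}
\newcommand{\funeq}{\sim_f}
\newcommand{\moneq}{\sim_{\otimes}}
\newcommand{\fock}[1]{[\![#1]\!]}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exponential Functors, $R$-matrices and a partial trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of Pennig's classification of polynomial exponential functors by involutive $R$-matrices and their Thoma parameters. The original proof depends on Macdonald's theory of polynomial functors, on Thoma's theorem and on results obtained from subfactors. We replace these by two computations in linear algebra: a formula for the inner products of a spanning set, and an identity for the partial trace of an $R$-matrix.
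\end{abstract}

\maketitle

\section{Introduction}
This paper is about functors $F$ on the category $\Vfin$ of finite-dimensional complex inner product spaces that come with coherent unitaries
\[
	F(V \oplus V') \cong F(V) \otimes F(V')\ .
\]
They are called exponential, and the exterior algebra is the basic example. Since no symmetry condition is imposed, exchanging the two summands of $\C^2$ need not exchange the two factors of $F(\C) \otimes F(\C)$. For a polynomial functor it produces instead an \emph{$R$-matrix} on the linear part $W$ of $F(\C)$. By this we always mean a unitary $R \colon W^{\otimes 2} \to W^{\otimes 2}$ with $R^2 = 1$ and
\[
	(R \otimes 1)(1 \otimes R)(R \otimes 1) = (1 \otimes R)(R \otimes 1)(1 \otimes R)\ .
\]
An $R$-matrix gives a representation of each symmetric group $S_n$ on $W^{\otimes n}$. The characters of these representations are encoded by two sequences $(a,b)$, the rescaled Thoma parameters (see Sec.~\ref{sec:Thoma}). We give a new proof of the following result \cite[Thm.~1.1]{Pennig}.

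\begin{theorem}[Pennig] \label{thm:main}
Each polynomial exponential functor $F \colon \Vfin \to \Vfin$ has an associated $R$-matrix on $W = F_1(\C)$ (Lem.~\ref{lem:R}), and the following statements hold.
\begin{enumerate}[a)]
	\item Two such functors are monoidally isomorphic if and only if their $R$-matrices are conjugate by $u \otimes u$ for a unitary $u$ (Lem.~\ref{lem:compare}).
	\item The $R$-matrix of $F$ has rescaled Thoma parameters $(0,(b_1, \dots, b_m))$ with positive integers $b_j$ (Thm.~\ref{thm:Thoma}).
	\item Every $R$-matrix $R$ with parameters of this form is the $R$-matrix of a polynomial exponential functor $F^R$ (Thm.~\ref{thm:Fock}).
	\item Two such functors are isomorphic as functors if and only if they have the same rescaled Thoma parameters, and all parameters of the form given in b) occur (Thm.~\ref{thm:classification}).
	\item If $F$ and $G$ have $R$-matrices $R$ and $S$, then $F \otimes G$ has the $R$-matrix $R \boxplus S$ (Thm.~\ref{thm:box}).
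\end{enumerate}
\end{theorem}

The proof in \cite{Pennig} recovers $F$ from its linearisations by Macdonald's structure theorem \cite[Ch.~I, App.~A]{Macdonald}. It then applies the classification of $R$-matrices by Lechner, Pennig and Wood \cite{LPW}, together with their formula for multiplicities in terms of Schur functions. That classification uses Thoma's theorem \cite{Thoma}, a faithfulness criterion of Wassermann and an inclusion of II$_1$ factors. The subfactor serves to express the character of $R$ through the partial trace of $R$. Conti and Lechner extended this step to non-involutive solutions by means of commuting squares \cite[Thm.~5.10]{CL}, and recent work such as \cite{Lechner, WH} builds on these results.

None of these results is needed here. Our proof has two ingredients.

The first is a spanning set of $F(V)$ whose inner products are given by a permanent weighted with the representations of $R$ (Lem.~\ref{lem:gram}). A unitary can therefore be defined just by naming the images of these vectors, and its naturality and compatibility with direct sums can be read off at once. This takes the place of the structure theorem, the dimension count and the coherence arguments in \cite{Pennig}.

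The second is a direct proof that the partial trace $T$ of $R$ satisfies $R(1 \otimes T)R = T \otimes 1$ (Lem.~\ref{lem:trace}). It consists of taking a trace of the Yang-Baxter equation and comparing Hilbert-Schmidt norms, and it takes the place of the subfactor. The integrality of the parameters then follows by comparing two partial fraction expansions. Beyond linear algebra we only use that unitary representations of a finite group are determined by their characters, and that a rational algebraic integer is an integer.

Several ideas are borrowed. The $R$-matrix of $F$, the functor $F^R$ and the model functors in Sec.~\ref{sec:classification} are those of \cite{Pennig}. The conclusion of Lem.~\ref{lem:trace} is known from \cite{LPW, CL}, although we are not aware of an earlier finite-dimensional proof. The idea of extracting the parameters and their integrality from the spectrum of $T$ is also due to \cite{LPW}. The identity \eqref{eqn:Newton} for the Hilbert series is classical (see \cite[Prop.~11]{Davydov}), and so is the polarisation argument in Lem.~\ref{lem:gram} (cf.\ \cite{Macdonald}). Symmetrised vectors like those in Sec.~\ref{sec:Fock} are a standard tool for generalised Fock spaces \cite{GM}, and Lechner and Scotford proved an exponential law for the Fock spaces of arbitrary $R$-matrices using Zamolodchikov algebras \cite{LS}.

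\section{Exponential Functors and their Generators}
The morphisms of $\Vfin$ are all linear maps. Inner products are linear in the second variable, and $e_1, \dots, e_n$ is the standard basis of $\C^n$.

\begin{definition}
An \emph{exponential functor} is a functor $F \colon \Vfin \to \Vfin$ with $F(f^*) = F(f)^*$, together with natural unitaries $\tau_{V,V'} \colon F(V \oplus V') \to F(V) \otimes F(V')$ and a unitary $\iota \colon F(0) \to \C$, such that
\[
	(\tau_{V,V'} \otimes 1)\,\tau_{V \oplus V',V''} = (1 \otimes \tau_{V',V''})\,\tau_{V,V' \oplus V''}
\]
and such that $(1 \otimes \iota)\tau_{V,0}$ and $(\iota \otimes 1)\tau_{0,V}$ are the canonical identifications. It is \emph{polynomial} if, for any fixed source and target, $F(f)$ is a polynomial in the matrix entries of $f$.

We write $F \funeq G$, and call $F$ and $G$ \emph{isomorphic as functors}, if there is a natural unitary $\theta_V \colon F(V) \to G(V)$. We write $F \moneq G$, and call them \emph{monoidally isomorphic}, if it can be chosen with $\tau^G \theta_{V \oplus V'} = (\theta_V \otimes \theta_{V'})\tau^F$.
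\end{definition}

The axioms allow us to identify $F(\C^n)$ with $F(\C)^{\otimes n}$ for all $n \geq 0$. Under this identification $F(f \oplus f') = F(f) \otimes F(f')$.

For an $R$-matrix $R$ on $W$ let $R_i$ denote $R$ acting on the factors $i$ and $i+1$ of $W^{\otimes n}$. The $R_i$ satisfy the Coxeter relations, so $(i,i+1) \mapsto R_i$ defines a unitary representation $\rho_R = \rho_R^{(n)}$ of $S_n$. For $\sigma \times \sigma' \in S_i \times S_j \subset S_{i+j}$ we have $\rho_R(\sigma \times \sigma') = \rho_R(\sigma) \otimes \rho_R(\sigma')$.

We will twice use the following observation.
\begin{itemize}
	\item[$(\ast)$] If two inner product spaces are spanned by families $(x_i)$ and $(y_i)$ with $\langle x_i,x_j \rangle = \langle y_i,y_j \rangle$ for all $i,j$, then $x_i \mapsto y_i$ extends to a unitary.
\end{itemize}
Indeed, corresponding linear combinations have the same norm.

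\subsection{The $R$-matrix and a spanning set}
Let $F$ be a polynomial exponential functor. Regard $\lambda \in \C$ as an endomorphism of $\C$ and write $F(\lambda) = \sum_k \lambda^k p_k$. Since $F(\lambda\mu) = F(\lambda)F(\mu)$, $F(1) = 1$ and $F(\bar{\lambda}) = F(\lambda)^*$, the $p_k$ are mutually orthogonal self-adjoint projections with sum $1$. Their images are the homogeneous summands $F_k(\C)$. Put $W = F_1(\C)$.

For $D = \diag(\lambda_1, \dots, \lambda_n)$ we have $F(D) = F(\lambda_1) \otimes \dots \otimes F(\lambda_n)$. Hence
\[
	W^{\otimes n} = \{ x \in F(\C^n) \ |\ F(D)x = \det(D)\,x \text{ for all diagonal } D \}\ ,
\]
and the projection $p_1^{\otimes n}$ onto this subspace is the coefficient of $\lambda_1 \cdots \lambda_n$ in $F(D)$. For $\sigma \in S_n$ let $A_\sigma$ be the permutation matrix $e_i \mapsto e_{\sigma(i)}$.

\begin{lemma} \label{lem:R}
The operator $F(A_{(12)})$ on $F(\C^2)$ restricts to an $R$-matrix $R$ on $W$, called the $R$-matrix of $F$. For every $\sigma \in S_n$ the operator $F(A_\sigma)$ restricts to $\rho_R(\sigma)$ on $W^{\otimes n}$.
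\end{lemma}

\begin{proof}
Conjugation by $A_\sigma$ preserves the diagonal matrices and their determinants. Thus $\sigma \mapsto F(A_\sigma)$ restricts to a unitary representation on $W^{\otimes n}$. In this representation $A_{(i,i+1)} = \id \oplus A_{(12)} \oplus \id$ acts as $R_i$. The relations $R^2 = 1$ and $R_1R_2R_1 = R_2R_1R_2$ now follow from those in $S_2$ and $S_3$.
\end{proof}

Given $n \geq 0$, a linear map $v \colon \C^n \to V$ with columns $v_i = ve_i$ and a vector $w \in W^{\otimes n}$, define
\[
	[v,w] = F(v)w \in F(V)\ .
\]
Functoriality of $F$ and naturality of $\tau$ give
\begin{equation} \label{eqn:rules}
	F(f)[v,w] = [fv,w]\ , \qquad \tau[v \oplus v', w \otimes w'] = [v,w] \otimes [v',w']\ .
\end{equation}

\begin{lemma} \label{lem:gram}
The vectors $[v,w]$ span $F(V)$. For $v \colon \C^n \to V$, $v' \colon \C^m \to V$, $w \in W^{\otimes n}$ and $w' \in W^{\otimes m}$ we have
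\begin{equation} \label{eqn:gram}
	\big\langle [v',w'], [v,w] \big\rangle = \delta_{m,n} \sum_{\sigma \in S_n} \langle w', \rho_R(\sigma)w \rangle \prod_{i=1}^n \langle v'_{\sigma(i)}, v_i \rangle\ .
\end{equation}
Moreover, $\dim F_n(\C) = \dim (W^{\otimes n})^{S_n}$.
\end{lemma}

\begin{proof}
Consider the polynomial $\varphi(A) = \langle w', F(A)w \rangle$ in the entries of an $m \times n$ matrix $A$. For diagonal $D'$ and $D$ it satisfies $\varphi(D'AD) = \det(D')\det(D)\varphi(A)$. Therefore each of its monomials has degree one in every row and in every column. So $\varphi = 0$ if $m \neq n$, and for $m = n$
\[
	\varphi(A) = \sum_{\sigma \in S_n} \varphi(A_\sigma) \prod_{i=1}^n A_{\sigma(i),i}\ .
\]
Since $\varphi(A_\sigma) = \langle w', \rho_R(\sigma)w \rangle$, the choice $A = v'^*v$ gives \eqref{eqn:gram}.

Now let $s = (1, \dots, 1) \colon \C^n \to \C$ and define $B \colon W^{\otimes n} \to F(\C)$ by $Bw = [s,w]$. Apply $F$ to the identity $s \diag(\lambda_1, \dots, \lambda_n) s^* = \lambda_1 + \dots + \lambda_n$ and take the coefficient of $\lambda_1 \cdots \lambda_n$. The result is
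\[
	BB^* = F(s)\,p_1^{\otimes n}\,F(s)^* = n!\,p_n\ .
\]
Thus $B$ has image $F_n(\C)$, which proves the spanning property for $V = \C$. By \eqref{eqn:rules} it extends to $\C^k$ and then to every $V$. Finally, \eqref{eqn:gram} shows that $B^*B = \sum_\sigma \rho_R(\sigma)$, which is $n!$ times the projection onto $(W^{\otimes n})^{S_n}$. The last claim follows because $BB^*$ and $B^*B$ have the same rank.
\end{proof}

\begin{lemma} \label{lem:compare}
Let $F$ and $G$ be polynomial exponential functors with $R$-matrices $R$ on $W_R$ and $S$ on $W_S$.
\begin{enumerate}[i)]
	\item $F \funeq G$ if and only if $\rho_R^{(n)}$ and $\rho_S^{(n)}$ are unitarily equivalent for all~$n$.
	\item $F \moneq G$ if and only if $(u \otimes u)R = S(u \otimes u)$ for a unitary $u \colon W_R \to W_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_n \colon W_R^{\otimes n} \to W_S^{\otimes n}$ be unitary intertwiners. By Lem.~\ref{lem:gram} and $(\ast)$ the formula
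\[
	\theta_V[v,w] = [v,u_nw]
\]
defines a unitary $F(V) \to G(V)$. It is natural by the first rule in \eqref{eqn:rules}. Given $u$ as in ii) we can take $u_n = u^{\otimes n}$, and then $\theta$ is monoidal by the second rule.

Conversely, if $\theta$ is a natural unitary, then $\theta_{\C^n}$ intertwines the actions of the diagonal matrices and of the permutation matrices. It therefore restricts to a unitary intertwiner $u_n \colon W_R^{\otimes n} \to W_S^{\otimes n}$. If $\theta$ is monoidal, then $\theta_{\C^2} = \theta_\C \otimes \theta_\C$ and so $u_2 = u_1 \otimes u_1$.
\end{proof}

\subsection{Thoma parameters via the partial trace} \label{sec:Thoma}
In this section $R$ is an arbitrary $R$-matrix on a space $W$ of dimension $d$. Let
\[
	c_n = \Tr_{W^{\otimes n}}(R_1 \cdots R_{n-1})
\]
be the value of the character of $\rho_R^{(n)}$ on an $n$-cycle, so that $c_1 = d$. Any $\sigma \in S_n$ is conjugate to a product of cycles on consecutive blocks. If their lengths are $k_1, \dots, k_r$, including those of length one, then
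\begin{equation} \label{eqn:character}
	\Tr \rho_R(\sigma) = c_{k_1} \cdots c_{k_r}\ .
\end{equation}

\begin{definition}
Let $a$ and $b$ be non-increasing sequences of non-negative real numbers with $\sum_i a_i + \sum_j b_j \leq d$. We say that $R$ has \emph{rescaled Thoma parameters} $(a,b)$ if
\[
	c_n = \sum_i a_i^n + (-1)^{n+1} \sum_j b_j^n \qquad \text{for all } n \geq 2\ .
\]
Entries equal to zero are omitted from the notation.
\end{definition}

This is Thoma's formula for the normalised character of $S_\infty$, multiplied by $d^n$, and so it agrees with the definition in \cite{LPW, Pennig}. The parameters are unique, since they can be read off from the poles and residues of the meromorphic function
\[
	\sum_{n \geq 2} c_n t^{n-2} = \sum_i \frac{a_i^2}{1 - a_it} - \sum_j \frac{b_j^2}{1 + b_jt}\ .
\]
Their existence in general is Thoma's theorem. We do not need it, as we will exhibit the parameters in the cases that concern us.

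We write $\Tr_k$ for the unnormalised partial trace over the $k$th tensor factor and $\Tr_{23}$ for the one over the second and third factors. Operators on the remaining factors can be pulled out of a partial trace, and operators acting only on the traced factors can be moved around cyclically.

\begin{lemma} \label{lem:trace}
Let $T = \Tr_2(R) \colon W \to W$. Then $R(1 \otimes T)R = T \otimes 1$, and $c_n = \Tr(T^{n-1})$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Since $R$ is self-adjoint, so are $T$, $X = R(1 \otimes T)R$ and $Y = T \otimes 1$. We have $X = \Tr_3(R_1R_2R_1)$. The Yang-Baxter equation and $R_2^2 = 1$ give
\[
	\Tr_2(X) = \Tr_{23}(R_2R_1R_2) = \Tr_{23}(R_1) = d\,T\ .
\]
Hence $\Tr(XY) = d\Tr(T^2)$. Both $\Tr(X^2)$ and $\Tr(Y^2)$ have this value as well. Thus $\Tr((X-Y)^2) = 0$, and so $X = Y$.

It follows that $\Tr_2(R(1 \otimes T^k)) = \Tr_2((T^k \otimes 1)R) = T^{k+1}$ for all $k \geq 0$. Tracing out the last tensor factor therefore gives
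\[
	\Tr\big(R_1 \cdots R_{n-1}(1^{\otimes (n-1)} \otimes T^k)\big) = \Tr\big(R_1 \cdots R_{n-2}(1^{\otimes (n-2)} \otimes T^{k+1})\big)\ .
\]
Starting from $k = 0$, we arrive at $c_n = \Tr(T^{n-1})$ after $n-1$ steps.
\end{proof}

Let $h_n = \dim (W^{\otimes n})^{S_n}$ and let $P_R(t) = \sum_{n \geq 0} h_nt^n$ be the Hilbert series of $R$. We have $n!\,h_n = \sum_{\sigma \in S_n} \Tr \rho_R(\sigma)$. Sort the permutations according to the cycle that contains $1$. There are $(n-1)!/(n-k)!$ such cycles of length $k$, and by \eqref{eqn:character} each contributes $c_k\,(n-k)!\,h_{n-k}$ to the sum. Hence $nh_n = \sum_{k=1}^n c_kh_{n-k}$, which is the identity of formal power series
\begin{equation} \label{eqn:Newton}
	\frac{P_R'(t)}{P_R(t)} = \sum_{n \geq 1} c_nt^{n-1}\ .
\end{equation}

\begin{theorem} \label{thm:Thoma}
The series $P_R$ is a polynomial if and only if $R$ has rescaled Thoma parameters $(0,(b_1, \dots, b_m))$ with positive integers $b_j$. In this case
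\[
	P_R(t) = \prod_{j=1}^m (1 + b_jt)\ .
\]
In particular, the $R$-matrix of a polynomial exponential functor has parameters of this form.
\end{theorem}

\begin{proof}
Suppose that $P_R$ is a polynomial. As $h_0 = 1$, we can write $P_R(t) = \prod_{j=1}^m (1 + b_jt)$ with non-zero complex numbers $b_j$. They are algebraic integers, being the roots of the monic integer polynomial $t^mP_R(-1/t)$. Let $\mu(\lambda) \geq 0$ be the multiplicity of $\lambda$ as an eigenvalue of $T$. By \eqref{eqn:Newton} and Lem.~\ref{lem:trace},
\[
	\sum_{j=1}^m \frac{b_j}{1 + b_jt} = \sum_{n \geq 1} c_nt^{n-1} = \sum_{\lambda} \frac{\mu(\lambda)}{1 - \lambda t}\ .
\]
If the value $b$ occurs $k \geq 1$ times among the $b_j$, then comparing the poles at $t = -1/b$ gives $kb = \mu(-b)$. So $b$ is a positive rational number, and therefore a positive integer. The first equality in the display says that $c_n = (-1)^{n+1}\sum_j b_j^n$ for all $n \geq 1$. Thus $\sum_j b_j = d$, and after reordering the $b_j$ the parameters of $R$ are $(0,(b_1, \dots, b_m))$.

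Conversely, suppose that $R$ has these parameters and let $\gamma = d - \sum_j b_j$. Then \eqref{eqn:Newton} gives $P_R(t) = e^{\gamma t}\prod_j (1 + b_jt)$. This series converges at $t = 1$, so only finitely many of the integers $h_n$ are non-zero.

If $R$ is the $R$-matrix of $F$, then Lem.~\ref{lem:gram} shows that
\begin{equation} \label{eqn:Hilbert}
	P_R(t) = \sum_n \dim F_n(\C)\,t^n = \Tr F(t)\ ,
\end{equation}
which is a polynomial.
\end{proof}

\subsection{From $R$-matrices to Fock spaces} \label{sec:Fock}
Let $R$ be an $R$-matrix on $W$. The group $S_n$ acts on $W^{\otimes n}$ by $\rho_R$, and on $V^{\otimes n}$ by letting $\sigma$ move the $i$th factor to position $\sigma(i)$. Define
\[
	F^R(V) = \bigoplus_{n \geq 0} \left(W^{\otimes n} \otimes V^{\otimes n}\right)^{S_n}\ ,
\]
and let $F^R(f)$ be the restriction of $\bigoplus_n 1 \otimes f^{\otimes n}$. This is an adjoint-preserving functor with values in inner product spaces of possibly infinite dimension. Let $\iota$ be the canonical identification $F^R(0) = \C$.

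\begin{theorem} \label{thm:Fock}
If $R$ has rescaled Thoma parameters $(0,(b_1, \dots, b_m))$ with positive integers $b_j$, then $F^R$ is a polynomial exponential functor with $F^R_1(\C) = W$ and with $R$-matrix $R$.
\end{theorem}

\begin{proof}
The space $F^R(V)$ is spanned by the vectors
\[
	\fock{v,w} = \frac{1}{\sqrt{n!}} \sum_{\sigma \in S_n} \rho_R(\sigma)w \otimes \sigma(v_1 \otimes \dots \otimes v_n)
\]
with $v \colon \C^n \to V$ and $w \in W^{\otimes n}$. They are multilinear in the columns of $v$ and satisfy
\begin{equation} \label{eqn:fock_rules}
	F^R(f)\fock{v,w} = \fock{fv,w}\ , \qquad \fock{vA_\sigma,w} = \fock{v,\rho_R(\sigma)w}\ .
\end{equation}
Their inner products are given by the right hand side of \eqref{eqn:gram}, because $\frac{1}{n!}\sum_\sigma \rho_R(\sigma) \otimes \sigma$ is a self-adjoint projection. We claim that
\begin{equation} \label{eqn:tau}
	\tau\fock{v \oplus v', w \otimes w'} = \fock{v,w} \otimes \fock{v',w'}
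\end{equation}
defines a unitary $F^R(V \oplus V') \to F^R(V) \otimes F^R(V')$.

The vectors on the right span the target. To see that those on the left span the source, take any generator of $F^R(V \oplus V')$. By multilinearity we may assume that each column lies in $V$ or in $V'$, and by \eqref{eqn:fock_rules} that the columns in $V$ come first. Expanding the element of $W^{\otimes n}$ into elementary tensors then gives a sum of vectors of the required form.

Next, compute the inner product of two vectors on the left from \eqref{eqn:gram}. Since $V \perp V'$, a permutation contributes only if it matches columns in $V$ with columns in $V$, and likewise for $V'$. So the sum vanishes unless both vectors have the same number $i$ of columns in $V$ and the same number $j$ in $V'$. In that case it runs over $S_i \times S_j$ and factorises, because $\rho_R(\sigma \times \sigma') = \rho_R(\sigma) \otimes \rho_R(\sigma')$. Either way it equals the inner product of the corresponding vectors on the right, and the claim follows from $(\ast)$.

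Naturality of $\tau$ follows from \eqref{eqn:fock_rules}. Both sides of the associativity condition send $\fock{v \oplus v' \oplus v'', w \otimes w' \otimes w''}$ to $\fock{v,w} \otimes \fock{v',w'} \otimes \fock{v'',w''}$. The unit conditions are the cases of \eqref{eqn:tau} in which one factor is $\fock{\id_0,1}$.

By Thm.~\ref{thm:Thoma} the dimension $\sum_n h_n$ of $F^R(\C)$ is finite. Hence $F^R(\C^k) \cong F^R(\C)^{\otimes k}$ is finite-dimensional for every $k$. So each $F^R(V)$ has only finitely many non-zero summands, and $F^R$ is polynomial.

Finally, $w \mapsto \fock{\id_\C,w}$ identifies $W$ with $F^R_1(\C)$. By \eqref{eqn:tau} it identifies $w \in W^{\otimes 2}$ with $\fock{\id_{\C^2},w}$. By \eqref{eqn:fock_rules} the operator $F^R(A_{(12)})$ maps this vector to $\fock{A_{(12)},w} = \fock{\id_{\C^2},Rw}$. Thus the $R$-matrix of $F^R$ is $R$.
\end{proof}

Together with Lem.~\ref{lem:compare} and Thm.~\ref{thm:Thoma} this shows that $F \moneq F^R$ whenever $R$ is the $R$-matrix of $F$.

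\subsection{Tensor products and the classification} \label{sec:classification}
If $F$ and $G$ are polynomial exponential functors, then so is $(F \otimes G)(V) = F(V) \otimes G(V)$. Its structure map is $\tau^F \otimes \tau^G$ followed by the exchange of the two middle factors. For $R$-matrices $R$ on $W_R$ and $S$ on $W_S$, the \emph{box sum} $R \boxplus S$ of \cite{LPW} is the operator on $(W_R \oplus W_S)^{\otimes 2}$ that equals $R$ on $W_R^{\otimes 2}$, equals $S$ on $W_S^{\otimes 2}$, and exchanges $x \otimes y$ with $y \otimes x$ for $x \in W_R$, $y \in W_S$.

\begin{theorem} \label{thm:box}
If $F$ and $G$ have $R$-matrices $R$ and $S$, then $F \otimes G$ has the $R$-matrix $R \boxplus S$.
\end{theorem}

\begin{proof}
By the case $n = 0$ of the proof of Lem.~\ref{lem:gram}, the space $F_0(\C)$ is spanned by the unit vector $\Omega = [0 \to \C, 1]$. We use the same letter for $G$. Then
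\[
	(F \otimes G)_1(\C) = (W_R \otimes \Omega) \oplus (\Omega \otimes W_S) = W_R \oplus W_S\ .
\]
For $x,x' \in W_R$ and $y,y' \in W_S$, the embedding of the tensor square of this space into $F(\C^2) \otimes G(\C^2)$ is given by
\begin{align*}
	x \otimes x' &\mapsto (x \otimes x') \otimes (\Omega \otimes \Omega)\ , & x \otimes y &\mapsto (x \otimes \Omega) \otimes (\Omega \otimes y)\ , \\
	y \otimes y' &\mapsto (\Omega \otimes \Omega) \otimes (y \otimes y')\ , & y \otimes x &\mapsto (\Omega \otimes x) \otimes (y \otimes \Omega)\ .
\end{align*}
By \eqref{eqn:rules} the operator $F(A_{(12)})$ fixes $\Omega \otimes \Omega = [0 \to \C^2,1]$ and exchanges $x \otimes \Omega = [e_1,x]$ with $\Omega \otimes x = [e_2,x]$. The same holds for $G$. Hence $F(A_{(12)}) \otimes G(A_{(12)})$ acts as $R$ and $S$ on the two vectors in the left column and exchanges the two in the right column.
\end{proof}

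For a positive integer $b$ the $R$-matrix $-1$ on $\C^b$ has $c_n = (-1)^{n+1}b^n$, so its parameters are $(0,(b))$. Thm.~\ref{thm:Fock} turns it into the polynomial exponential functor
\[
	F^{(b)}(V) = \bigoplus_{n \geq 0} (\C^b)^{\otimes n} \otimes \textstyle\bigwedge^n V \qquad \text{with} \qquad \Tr F^{(b)}(t) = 1 + bt\ .
\]

\begin{theorem} \label{thm:classification}
Two polynomial exponential functors satisfy $F \funeq G$ if and only if their $R$-matrices have the same rescaled Thoma parameters. For positive integers $b_1 \geq \dots \geq b_m$ the parameters $(0,(b_1, \dots, b_m))$ are those of $F^{(b_1)} \otimes \dots \otimes F^{(b_m)}$.
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:Thoma} the parameters determine $P_R$, and hence by \eqref{eqn:Newton} all $c_n$ with $n \geq 1$. Conversely, the $c_n$ determine the parameters. By \eqref{eqn:character}, knowing the $c_n$ is the same as knowing the characters of all $\rho_R^{(n)}$, that is, their unitary equivalence classes. The first claim now follows from Lem.~\ref{lem:compare}.

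For $F = F^{(b_1)} \otimes \dots \otimes F^{(b_m)}$, which is the constant functor $\C$ if $m = 0$, we have $\Tr F(t) = \prod_j (1 + b_jt)$. By \eqref{eqn:Hilbert} and Thm.~\ref{thm:Thoma} its parameters are $(0,(b_1, \dots, b_m))$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\begin{remark}
In \cite[Sec.~3]{Pennig} the classification is applied to twists of $K$-theory over $SU(n)$, where it is needed to compute the Chern character of $F(L)$ for a line bundle $L$. This can be read off from \eqref{eqn:Hilbert}. A transition function $\lambda$ of $L$ acts on $F_n(\C)$ as $\lambda^n$, so $F(L) \cong \bigoplus_n F_n(\C) \otimes L^{\otimes n}$. If $x$ is the first Chern class of $L$, then $\ch F(L) = P_R(e^x) = \prod_j (1 + b_je^x)$.
\end{remark}

\end{document}
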